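\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{paralist}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A well-posed singular semiflow]{A well-posed singular semiflow for\\ Hamilton-Jacobi equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Tonelli Hamiltonian of class $C^3$ on a closed manifold and let $u$ be a viscosity solution of $H(x,Du)=0$. We construct a semiflow which follows the classical characteristics up to the cut locus and stays in the singular set from then on. It depends H\"older continuously on the initial point, on $u$ and on $H$. Its velocity differs from that of the strict singular characteristics by at most $\eta\,(\diam D^+u)^2$, where $\eta>0$ is arbitrary. Global singular semiflows were known for Hamiltonians that are quadratic in the momentum. We also obtain a continuous coalescing flow for the evolutionary equation.
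\end{abstract}

\section{Introduction}

A classical characteristic of the Hamilton-Jacobi equation
\begin{equation}\label{eq:HJs}\tag{HJ$_s$}
H(x,Du(x))=0,\qquad x\in\Omega,
\end{equation}
stops describing the viscosity solution when it reaches the cut locus. A central aim of the theory of singular characteristics is to continue these curves inside the singular set in such a way that the resulting dynamics is well-posed. We construct such a continuation in every dimension, under the following assumptions.
\begin{enumerate}[\rm (H1)]
\item $M$ is a closed connected manifold, and $H\in C^3(T^*M)$ is superlinear in $p$ with $H_{pp}>0$.
\item $u:M\to\R$ is semiconcave with linear modulus, and is a viscosity solution of \eqref{eq:HJs} in an open set $\Omega\subset M$.
\end{enumerate}
The main case is $\Omega=M$, where $u$ is a weak KAM solution. We fix a Riemannian distance $d$ on $M$. Let $L$ be the Lagrangian of $H$ and $\A(\gamma)=\int L(\gamma,\dot\gamma)\,dt$ the action. A curve $\gamma:[t_1,t_2]\to\Omega$ is \emph{calibrated} if $u(\gamma(t_2))-u(\gamma(t_1))=\A(\gamma)$. The \emph{cut locus} $\Cut(u)$ consists of the points of $\Omega$ from which no calibrated curve starts. It contains the \emph{singular set} $\Sigma(u)$ of points of $\Omega$ where $u$ is not differentiable.

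Albano and Cannarsa \cite{AC} continued characteristics by the inclusion $\dot\gamma\in\operatorname{co}H_p(\gamma,D^+u(\gamma))$; see also \cite{CY}. Its solutions need not be unique \cite{St}. Khanin and Sobolevski \cite{KS} singled out one velocity at each point. If $p^\#(x)$ is the minimizer of $H(x,\cdot)$ on $D^+u(x)$, put
\[
v^\#(x)=H_p(x,p^\#(x)),\qquad E^\#(x)=-H(x,p^\#(x)).
\]
The \emph{energy defect} $E^\#(x)$ is comparable to $(\diam D^+u(x))^2$. The solutions of
\begin{equation}\label{eq:SC}
\dot\gamma(t)=v^\#(\gamma(t))
\end{equation}
are the \emph{strict singular characteristics}. In the plane, Cannarsa and Cheng \cite{CC21} proved their local uniqueness at non-critical points, and Cheng and Hong \cite{CH} gave a geometric proof of their local existence. Global existence in all dimensions is due to Cannarsa, Cheng, Hong and Wang \cite{CCHW}.

If $H$ is quadratic in $p$, then \eqref{eq:SC} is a gradient flow up to a drift, and generates a Lipschitz semiflow \cite{Bo,CY,ACNS}. The invariance of the singular set under it is proved in \cite{ACNS} for distance functions and in \cite{CCHWei} for magnetic systems. For other Hamiltonians the contraction property behind this theory fails \cite{OS}, and well-posedness is a main open question in \cite{KS,CCHW,CH26}. Two substitutes are in use. The intrinsic characteristics of \cite{CC17,CCF} stay singular and are continuous in the initial point, but they do not have the semigroup property in general. The dynamics used for mass transport in \cite{CCHW} rests on a measurable choice among the solutions of \eqref{eq:SC}.

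We show that an arbitrarily small change of the velocity on the singular set gives both the semigroup property and continuity. Call a family $\mathscr F$ of pairs $(H,u)$ \emph{bounded} if the Hamiltonians are uniformly superlinear, if on each compact set they are bounded in $C^3$ and $H_{pp}$ has a common positive lower bound, and if the functions $u$ are uniformly Lipschitz and semiconcave. A single pair is a bounded family. We write $\|H-H'\|$ for the $C^2$ norm on a large compact subset of $T^*M$ determined by these bounds.

\begin{The}\label{thm:main}
Let $\mathscr F$ be a bounded family of pairs satisfying {\rm (H1)} and {\rm (H2)} with $\Omega=M$, and let $\eta>0$. There are $\Lambda>0$ and, for each $(H,u)\in\mathscr F$, a semiflow $\Phi:[0,\infty)\times M\to M$ with $\Lambda$-Lipschitz orbits, such that the following hold.
\begin{enumerate}[\rm (1)]
\item If $\Phi'$ is the semiflow of $(H',u')\in\mathscr F$, then
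\[
d(\Phi_t(x),\Phi'_t(x'))\le\Lambda\big(d(x,x')+\|u-u'\|_\infty+\|H-H'\|\big)^{\exp(-\Lambda(1+t))}.
\]
\item If $\gamma:[0,T]\to M$ is calibrated, then $\Phi_t(\gamma(0))=\gamma(t)$ for $t\in[0,T]$.
\item $\Phi_t(\Cut(u))\subset\Sigma(u)$ for all $t>0$, and $E^\#(\Phi_t(x))\ge\frac12\exp(-\Lambda t)E^\#(x)$.
\item For every $x\in M$, each limit point $\xi$ of $(\Phi_h(x)-x)/h$ as $h\to0^+$ satisfies
\[
|\xi-v^\#(x)|\le\eta E^\#(x).
\]
\end{enumerate}
\end{The}

For non-quadratic Hamiltonians in dimension at least three, we know of no earlier construction of a continuous semiflow with properties (2) and (3), whatever its velocity on the singular set.

Khanin and Sobolevski posed their problem for the equation
\begin{equation}\label{eq:HJe}\tag{HJ$_e$}
D_tw+H(t,x,D_xw)=0,\qquad (t,x)\in(0,\infty)\times M.
\end{equation}
Here $-E^\#(t,x)$ is the minimum of $q_0+H(t,x,q)$ over $(q_0,q)\in D^+w(t,x)$, and $v^\#(t,x)$ is the value of $H_p$ at the minimizer.

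\begin{The}\label{thm:evol}
Let $H$ be of class $C^3$ in $(t,x,p)$ and satisfy {\rm (H1)} for each $t$. Let $w$ be a locally semiconcave viscosity solution of \eqref{eq:HJe}, and let $0<t_0<t_1$ and $\eta>0$. There are maps $\Psi_{s,t}:M\to M$, $t_0\le s\le t\le t_1$, Lipschitz in $t$ and jointly H\"older continuous in $(s,t,x)$, such that:
\begin{enumerate}[\rm (1)]
\item $\Psi_{s,s}=\mathrm{id}$ and $\Psi_{t,r}\circ\Psi_{s,t}=\Psi_{s,r}$.
\item Every minimizing characteristic of $w$ is a trajectory. If none starts from $(s,x)$, then $w$ is singular at $(t,\Psi_{s,t}(x))$ for all $t>s$.
\item Each limit point $\xi$ of $(\Psi_{s,s+h}(x)-x)/h$ satisfies $|\xi-v^\#(s,x)|\le\eta E^\#(s,x)$.
\end{enumerate}
\end{The}

These theorems do not assert that \eqref{eq:SC} itself has unique solutions. The orbits satisfy \eqref{eq:SC} only up to the stated error, and our H\"older exponents tend to zero with $\eta$. The Hamiltonian is also more regular than in \cite{CH}, and does not depend on $u$. For quadratic $H$ the error vanishes and $\Phi$ is the known semiflow.

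The idea of the proof is as follows. By semiconcavity, two nearby solutions of \eqref{eq:SC} tend to approach each other in the metric $H_{pp}(\gamma,p^\#(\gamma))^{-1}$. To use this, one needs to control the variation of the metric in time. The energy defect, however, only controls the \emph{squares} of the increments of $p^\#$. We therefore replace $H(x,\cdot)$ by its second order Taylor polynomial at a reference covector, as one does with osculating metrics in Finsler geometry. The reference is renewed when the defect grows by a factor $1+\eta$. A renewal at defect $a$ costs about $\sqrt{\eta a}$, and these costs are summable as $a\to0$. To obtain a semiflow, the reference must be a function of the position and not of the past. We read it off from the Lax-Oleinik regularization of Bernard \cite{Be} and Arnaud \cite{Ar}, at a scale adapted to the point. This regularization parametrizes the graph of $D^+u$, and takes the place of the bi-Lipschitz parametrization used in \cite{CH}.

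Section 2 collects the facts on semiconcave solutions and their regularization. Section 3 contains the construction and the proofs of both theorems. The estimates for the regularization are proved in the appendix.

\section{Semiconcave solutions and their regularization}

\subsection{Semiconcave solutions}

Fix a bounded family $\mathscr F$, a finite atlas, and open sets $\Omega_0\Subset\Omega_1\Subset\Omega$. If $\Omega=M$ we take $\Omega_0=\Omega_1=M$. Each estimate below concerns nearby points and short curves of bounded speed, and is written in one chart. All covectors lie in a fixed compact set. The letter $C$ denotes constants which depend only on the bounds of $\mathscr F$, the atlas and the open sets. They \emph{never} depend on the parameters $\eta$ and $\eps$. We always take $\eta$ small in terms of these constants.

We write $(\gamma,\bp)$ for orbits of the Hamiltonian flow, and $D^*u$ for the set of reachable gradients.

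\begin{Pro}[\cite{CS,Ri}]\label{pro:basic}\hfill
\begin{enumerate}[\rm (1)]
\item $D^+u(x)=\operatorname{co}D^*u(x)$ is compact and upper semicontinuous in $x$. For $q\in D^+u(x)$ we have $u(y)\le u(x)+q\cdot(y-x)+C|y-x|^2$.
\item $u(\gamma(t_2))-u(\gamma(t_1))\le\A(\gamma)$ for every Lipschitz curve $\gamma:[t_1,t_2]\to\Omega$.
\item If $x\in\Omega$ and $q\in D^*u(x)$, then $H(x,q)=0$, and the orbit through $(x,q)$ is calibrated backward in time as long as it stays in $\Omega$.
\end{enumerate}
\end{Pro}

If $q=\sum\lambda_iq_i$ is a convex combination of points $q_i\in D^*u(x)$, Taylor's formula at $q$ gives
\begin{equation}\label{eq:variance}
C^{-1}\sum\lambda_i|q_i-q|^2\le-H(x,q)\le C\sum\lambda_i|q_i-q|^2.
\end{equation}
Thus $E^\#$ is comparable to $(\diam D^+u)^2$, and $\Sigma(u)=\{E^\#>0\}$. The minimality of $p^\#$ means that
\begin{equation}\label{eq:minimal}
(q-p^\#(x))\cdot v^\#(x)\ge0,\qquad\forall q\in D^+u(x).
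\end{equation}

\subsection{Lax-Oleinik regularization}

Put $u_0=u$ and
\[
u_r(x)=\max\{u(\gamma(r))-\A(\gamma):\ \gamma:[0,r]\to M,\ \gamma(0)=x\}.
\]
Item (1) below is essentially contained in \cite{Be,Ar,CC17}. In items (2) and (3) it is important that the error terms vanish with the energy defect. An estimate of this kind for distance functions is the key point of \cite{ACNS}. All four items are proved in the appendix.

\begin{Pro}\label{pro:reg}
There is $r_0>0$ such that the following hold for $x\in\Omega_1$ and $0<r\le r_0$.
\begin{enumerate}[\rm (1)]
\item $u_r(x)$ is of class $C^1$ in $(r,x)$, with $\partial_ru_r=H(x,Du_r)\le0$ and $-Cr^{-1}I\le D^2u_r\le CI$. The optimal curve is unique and is given by the orbit $(\gamma,\bp)$ starting at $(x,Du_r(x))$. Moreover $\bp(t)=Du_{r-t}(\gamma(t))$ for $0\le t<r$, and $\bp(r)\in D^+u(\gamma(r))$.
\item If $0<s\le r$ and $q\in D^+u_{r-s}(x)$, then
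\[
\frac{u_{r-s}(x)-u_r(x)}{s}\ge-(1-Cs)H(x,q)+C^{-1}|Du_r(x)-q|^2.
\]
\item If $Du_r$ is differentiable at $x$, $q=Du_r(x)$ and $v=H_p(x,q)$, then for every $\xi$
\[
D^2u_r(x)(\xi,\xi)+H_x(x,q)\cdot(2\xi-v)\le C\big(|\xi-v|^2-H(x,q)\big).
\]
\item For a second pair $(H',u')$ we have $|u_r-u'_r|\le\|u-u'\|_\infty+r\|H-H'\|$.
\end{enumerate}
\end{Pro}

By (1), the function $g(r)=-H(x,Du_r(x))$ is locally Lipschitz. By (2), its mean over $[r,r+s]$ is at least $(1-Cs)g(r)$. Hence $g'\ge-Cg$ almost everywhere. Using also (2) with $s=r$ and $q=p^\#(x)$, we get
\begin{equation}\label{eq:liminf}
\liminf_{r\to0^+}\big(-H(x,Du_r(x))\big)\ge E^\#(x).
\end{equation}

From now on $\tau=\eta^2$. For $0<\eps\le\tau$ and $0\le s\le\tau$, set
\[
\phi_s=u_{\eps+s}-\eps s,\qquad p_s=D\phi_s,\qquad E_s=\eps-H(x,p_s),\qquad \bar E_s=\frac{\phi_0-\phi_s}{s}.
\]
We drop the index when $s=0$, and write $v(x)=H_p(x,p(x))$. Then $\partial_s\phi_s=-E_s$ and $\eps\le E_s\le C$, so $\bar E_s$ is the mean of $E_r$ over $r\in[0,s]$. Moreover,
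\begin{gather}
s\mapsto\exp(Cs)E_s(x)\ \text{ is nondecreasing},\label{eq:mono}\\
|p_s-p|^2\le C(\bar E_s-E+CsE).\label{eq:ps}
\end{gather}

We shall compare the objects built from two triples $(H,u,\eps)$ and $(H',u',\eps')$, which may coincide. Those of the second triple carry a prime. We let $\sigma\le\tau$ be a number with
\[
\sigma^2\ge\|u-u'\|_\infty+\|H-H'\|+\max\{\eps,\eps'\}.
\]
Then
\begin{equation}\label{eq:close}
|\phi_s-\phi'_s|\le C\sigma^2,\qquad |p'_s(x')-p_s(x)|\le C\,\frac{|x-x'|+\sigma}{s}.
\end{equation}
The first bound follows from Proposition \ref{pro:reg} (1) and (4). For the second, use that $p_s$ and $p'_s$ are $C/s$-Lipschitz, and take difference quotients of $\phi_s-\phi_s'$ with step $\sigma$.

\section{Proof of the main results}

\subsection{Reference covectors}

Let $\Delta>0$ and $0<b\le2\Delta/\eta$, so that $\tau b\le2\eta\Delta$. On the open set
\[
U=\{x\in\Omega_1:\ \Delta<b-E(x)<20\Delta\}
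\]
we define
\begin{gather*}
m=\max_{0\le s\le\tau}(\phi_s-\phi+bs)=\max_{0\le s\le\tau}\int_0^s(b-E_r)\,dr,\qquad T=\frac{\theta m}{\Delta},\\
P=\frac1T\int_T^{2T}p_s\,ds,\qquad \omega=\max_{s\le2T}|p_s-p|,\qquad G=\bar E_{2T}.
\end{gather*}
Here $\theta\le1/100$ is a small constant, independent of $\eta$, which is fixed in the next proof. Informally, $T$ is a fraction of the time the defect needs to reach $b$. The covector $P$ is our reference.

\begin{Lem}\label{lem:ref}\hfill
\begin{enumerate}[\rm (1)]
\item $T>0$ and $P$ are locally Lipschitz on $U$, and $|P-p|\le\omega\le C\sqrt\Delta$, $|G-E|\le21\Delta$.
\item If $x\in U$, $x'\in U'$ and $z:=|x-x'|+\sigma\le\frac12\sqrt\Delta\,T(x)$, then $|P'(x')-P(x)|\le Cz/T(x)$.
\item Let $x:[t_1,t_2]\to U$ be a $C^1$ curve with $t_2-t_1\le\tau$ and $\delta:=|\dot x-v(x)|\le\eta^{1/4}\sqrt\Delta$. Then $T(x(t))\ge(t_2-t)/C$, and almost everywhere along the curve
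\[
|\dot P|\le C+C\,\frac{\omega+\delta}{T},\qquad \dot G\ge\frac{C^{-1}\omega^2-\omega\delta}{T}-Cb.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $s^*$ be a maximizer in the definition of $m(x)$. Since $E(x)<b$, both $m(x)$ and $s^*$ are positive. Also $E_{s^*}\le b$, with equality if $s^*<\tau$. By \eqref{eq:mono}, $E-\Delta\le E_s\le b+\Delta$ for $s\le s^*$. Together with \eqref{eq:ps} this gives
\begin{equation}\label{eq:upto}
|E_s-E|\le21\Delta,\qquad |p_s-p|\le C\sqrt\Delta\qquad\text{for }s\le s^*,
\end{equation}
and $m\le21\Delta s^*$. In particular $4T\le s^*$. The function $\bar p(T,x)=T^{-1}\int_T^{2T}p_s(x)\,ds$ is locally Lipschitz for $T>0$, and
\begin{equation}\label{eq:pbar}
|\partial_T\bar p|\le\frac4T\max_{s\le2T}|p_s-p|.
\end{equation}
Since $m$ is Lipschitz, (1) follows.

To prove (2), use $s^*$ as a competitor for $m'(x')$. The semiconvexity of $\phi_{s^*}$, the semiconcavity of $\phi$ and \eqref{eq:close} give
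\[
m'(x')\ge m(x)+(p_{s^*}(x)-p(x))\cdot(x'-x)-Cz^2/s^*.
\]
Whenever $z\le\sqrt\Delta\,T(x)$, the right side is at least $m(x)-C\sqrt\Delta\,z$. For small $\theta$ this means $T'(x')\ge T(x)-z/(2\sqrt\Delta)$. Under the assumption of (2) we get $T'(x')\ge\frac34T(x)$, so the two points can be exchanged. Thus
\[
|T'(x')-T(x)|\le\frac{z}{2\sqrt\Delta}\le\frac{T(x)}4.
\]
Now (2) follows from \eqref{eq:close}, \eqref{eq:upto} and \eqref{eq:pbar}.

We prove (3) in three steps.

\medskip
\noindent\textbf{Step 1.} At a time where $m(x(t))$ is differentiable, $\dot m=(p_{s^*}-p)\cdot\dot x$. By the convexity of $H$ and \eqref{eq:upto},
\[
E-E_{s^*}-C\Delta\le(p_{s^*}-p)\cdot v\le E-E_{s^*},
\]
and replacing $v$ by $\dot x$ costs at most $C\eta^{1/4}\Delta$. So $|\dot m|\le C\Delta$, and $|\dot T|\le1/4$ for small $\theta$. This fixes $\theta$.

We have $E_{s^*}\ge b-m/\tau-C\tau b$. This is clear if $s^*<\tau$. If $s^*=\tau$, it follows from $m=\tau(b-\bar E_\tau)$ and \eqref{eq:mono}. Therefore $\dot m\le-\Delta/2+m/\tau$. Since $m(x(t_2))>0$, integration gives $m(x(t))\ge\Delta(t_2-t)/6$.

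\medskip
\noindent\textbf{Step 2.} Let $s\in[T,2T]$, and let $(\gamma,\bp)$ start at $(x(t),p_{s+h}(x(t)))$. By Proposition \ref{pro:reg} (1), $p_s(\gamma(h))=\bp(h)$. Also $|\gamma(h)-x(t+h)|\le Ch(\omega+\delta)+o(h)$. As $p_s$ is $C/T$-Lipschitz,
\[
|p_s(x(t+h))-p_{s+h}(x(t))|\le Ch+Ch\,\frac{\omega+\delta}T+o(h)
\]
uniformly in $s$. At the point $x(t)$ we have $\int_T^{2T}(p_{s+h}-p_s)\,ds=h(p_{2T}-p_T)+o(h)$. These two estimates, \eqref{eq:pbar} and $|\dot T|\le1/4$ give the bound on $\dot P$.

\medskip
\noindent\textbf{Step 3.} By \eqref{eq:mono}, $E-CTb\le E_s\le E_{2T}+CTb$ for $s\le2T$. Put $g=E_{2T}-E+C_1Tb$ with $C_1$ large. Then $|E_{2T}-G|\le g$, and $\omega^2\le Cg$ by \eqref{eq:ps}. Convexity gives $(p-p_{2T})\cdot v\ge E_{2T}-E$. Hence
\[
\dot G=\frac{(p-p_{2T})\cdot\dot x}{2T}+\frac{\dot T}{T}(E_{2T}-G)\ge\frac{g-C_1Tb-\omega\delta}{2T}-\frac{g}{4T},
\]
which implies the bound on $\dot G$.
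\end{proof}

\subsection{The vector field}

For $j\in\Z$ put
\[
a_j=(1+\eta)^j,\qquad\Delta_j=a_{j+1}-a_j=\eta a_j.
\]
Lemma \ref{lem:ref} with $\Delta=\Delta_j$ and $b=a_j+10\Delta_j$ provides $T_j,P_j,\omega_j,G_j$ on a set $U_j\supset\{|E-a_j|<9\Delta_j\}$. Only levels with $a_j\le C$ occur below, so $\Delta_j\le C\eta$.

Fix a smooth nondecreasing function $\chi$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. The functions
\[
\chi_j(e)=\chi\Big(\frac{e-a_{j-1}}{\Delta_{j-1}}\Big)-\chi\Big(\frac{e-a_j}{\Delta_j}\Big)
\]
form a partition of unity on $(0,\infty)$. The function $\chi_j$ is supported in $[a_{j-1},a_{j+1}]$, equals $1$ on $[a_j,a_j+\Delta_j/2]$, and satisfies $|\chi_j'|\le C/\Delta_j$.

For $P,q\in T_x^*M$ consider the error of the Taylor polynomial,
\[
\mathsf R(x,P,q)=H(x,P)+H_p(x,P)\cdot(q-P)+\tfrac12H_{pp}(x,P)(q-P,q-P)-H(x,q).
\]
Since $H\in C^3$,
\begin{equation}\label{eq:taylor}
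|\partial_q^k\mathsf R|\le C|q-P|^{3-k}\quad(k\le3),\qquad |\partial_{(x,P)}\partial_q^k\mathsf R|\le C|q-P|^{2-k}\quad(k\le1).
\end{equation}
For $|e-E(x)|\le\eta E(x)$ define
\[
R(x,e,q)=\sum_j\chi_j(e)\,\mathsf R(x,P_j(x),q).
\]
This makes sense because $x\in U_j$ whenever $\chi_j(e)\ne0$. At $q=p(x)$ we have $|R|\le C(\eta E)^{3/2}$ and $|R_e|\le C\sqrt{\eta E}$. By the contraction principle, the equation
\begin{equation}\label{eq:level}
e=E(x)-R(x,e,p(x))
\end{equation}
has a unique solution $e=e(x)$ in this range, and $e(\cdot)$ is locally Lipschitz. With $R$ evaluated at $(x,e(x),p(x))$, we set
\[
V=v+R_q,\qquad B=H_{pp}(x,p)+R_{qq}=\sum_j\chi_j(e)H_{pp}(x,P_j).
\]
The vector field $V$ is locally Lipschitz, $C^{-1}I\le B\le CI$, and
\begin{equation}\label{eq:size}
|e-E|\le C(\eta e)^{3/2},\qquad|V-v|\le C\eta e,\qquad|B-H_{pp}(x,p)|\le C\sqrt{\eta e}.
\end{equation}
Let $X_t$ be the flow of $V$. Orbits starting in $\Omega_0$ stay well inside $\Omega_1$ for $t\in[0,\tau]$.

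The implicit definition \eqref{eq:level} is chosen so that $e$ plays for $V$ the role which $E$ plays for $v$. The next lemma makes this precise.

\begin{Lem}\label{lem:two points}
Suppose $a_{j-1}<e(y)<a_{j+1}$ and $T_k(y)\ge\ell>0$ for $|k-j|\le2$. For a nearby point $y'$ put $z=|y-y'|+\sigma$ and
\[
\hat p=p'(y')-p(y),\qquad\hat e=e'(y')-e(y),\qquad\Gamma=z+\min\{\Delta_j,\sqrt{\Delta_j}\,z/\ell\}.
\]
Then
\begin{enumerate}[\rm (1)]
\item $-\hat p\cdot V(y)\ge\hat e-\frac12|\hat e|+C^{-1}|\hat p|^2-C\Gamma$;
\item $|V'(y')-V(y)-B(y)\hat p|\le C(|\hat e|+|\hat p|^2+\Gamma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\Delta=\Delta_j$ and $J=|\hat e|+|\hat p|^2$. Evaluate unprimed objects at $y$ and primed ones at $y'$. Taylor's formula for $H$ gives
\[
-\hat p\cdot v\ge E'-E+C^{-1}|\hat p|^2-Cz,\qquad|v'-v-H_{pp}\hat p|\le C(|\hat p|^2+z).
\]
Since $E'-E=\hat e+R'-R$ and $\eta$ is small, it is enough to show
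\begin{equation}\label{eq:RR}
|R'-R-R_q\cdot\hat p|\le C\sqrt\eta\,J+C\Gamma,\qquad|R'_q-R_q-R_{qq}\hat p|\le C(J+\Gamma).
\end{equation}

Suppose first that $J\ge\Delta/2$ or $z\ge\frac14\sqrt\Delta\,\ell$. Then $\Delta$ and $\eta e'$ are at most $C(J+\Gamma)$. By \eqref{eq:size} we can bound each term separately:
\begin{align*}
|R|+|R'|+|R_q\cdot\hat p|&\le C\sqrt\eta\,(\Delta+\eta e'+|\hat p|^2),\\
|R_q|+|R'_q|+|R_{qq}\hat p|&\le C(\Delta+\eta e'+|\hat p|^2).
\end{align*}
This proves \eqref{eq:RR} in this case.

Otherwise $e'\in(a_{j-2},a_{j+2})$, so only the levels $|k-j|\le2$ are involved, and $y\in U_k$, $y'\in U_k'$ for these levels. Lemma \ref{lem:ref} (2) gives $|P'_k-P_k|\le Cz/\ell\le C\sqrt\Delta$. Pass from the unprimed to the primed arguments in the order $q$, $e$, $(x,P_k)$, $H$. Throughout, $|q-P_k|\le C\sqrt\Delta$. By \eqref{eq:taylor}, the left sides of \eqref{eq:RR} are bounded by
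\[
C\big(\sqrt\Delta\,J+\Delta z/\ell+z\big)\qquad\text{and}\qquad C\big(J+\sqrt\Delta\,z/\ell+z\big)
\]
respectively. As $\sqrt\Delta\,z/\ell\le\Delta$, this proves \eqref{eq:RR}.
\end{proof}

\subsection{Estimates along one orbit}

Call an orbit $x(t)=X_t(x_0)$, $t\in[0,\tau]$, \emph{regular} if $p$ is differentiable at $x(t)$ for almost every $t$. Each $X_t$ is locally bi-Lipschitz. So, by the theorems of Rademacher and Fubini, almost every $x_0\in\Omega_0$ has a regular orbit. We write $e(t)$ for $e(x(t))$, and similarly for the other objects. By \eqref{eq:size}, the condition on $\delta=|V-v|$ in Lemma \ref{lem:ref} (3) holds wherever $E\le C\Delta/\eta$ and $\Delta\le C\eta$. It also holds wherever $E\le C\Delta$ and $\Delta\le C$.

\begin{Lem}\label{lem:monotone}
Along a regular orbit:
\begin{enumerate}[\rm (1)]
\item $\dot e\ge-Ce-C\sum_j\chi_j(e)\,\omega_j^2\,|\dot P_j|$ almost everywhere.
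\item If $e(t_1)\ge a_j$, then $e(t)>a_{j-1}$ for all $t\in[t_1,\tau]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Equation \eqref{eq:level} reads $H(x,p)-\eps+R(x,e,p)+e=0$. Differentiate it along the orbit. Since $H_p+R_q=V$, we obtain
\[
(1+R_e)\dot e=-D^2\phi(V,V)-H_x\cdot V-\sum_j\chi_j(e)\big(\mathsf R_x\cdot V+\mathsf R_P\cdot\dot P_j\big).
\]
By Proposition \ref{pro:reg} (3) with $\xi=V$, the first two terms on the right add up to at least
\[
H_x\cdot(V-v)-C(|V-v|^2+E)\ge-Ce.
\]
The sum is estimated by \eqref{eq:taylor}, and $|R_e|\le1/2$. This proves (1).

If (2) fails, put $k=j-1$. Then there is an interval $[t',t'']$ on which $e$ goes from $a_k+\Delta_k/2$ down to $a_k$ and stays between these values. There $\chi_k(e)=1$, so $|V-v|\le C\omega_k^2$. By (1) and Lemma \ref{lem:ref} (3),
\[
\dot e\ge-Ca_k-C\,\frac{\omega_k^3}{T_k},\qquad\dot G_k\ge\frac{\omega_k^2}{CT_k}-Ca_k.
\]
Hence $\dot e+C\sqrt{\Delta_k}\,\dot G_k\ge-Ca_k$. The oscillation of $G_k$ on the interval is at most $C\Delta_k$. Integrating, we find
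\[
\Delta_k/2\le Ca_k\tau+C\Delta_k^{3/2}\le C\sqrt\eta\,\Delta_k,
\]
which is false for small $\eta$.
\end{proof}

By continuity, every orbit satisfies $e(X_t(x))\ge(1+\eta)^{-2}e(x)$. Therefore
\begin{equation}\label{eq:persist}
E(X_t(x))\ge\tfrac12E(x),\qquad x\in\Omega_0,\ 0\le t\le\tau.
\end{equation}

For a regular orbit, let $t_j$ be the first time at which $e\ge a_j$, with $t_j=\tau$ if there is none. The nonempty intervals $I_j=[t_j,t_{j+1})$ are called \emph{stages}. They form a finite partition of $[0,\tau)$. Lemma \ref{lem:monotone} (2) and Lemma \ref{lem:ref} (3) show that
\begin{equation}\label{eq:stage}
a_{j-1}<e(t)<a_{j+1},\qquad T_k(t)\ge\frac{t_{j+1}-t}{C}\qquad\text{for }t\in I_j,\ |k-j|\le2.
\end{equation}
Given $\rho>0$, we attach to the orbit a function and a measure on $[0,\tau)$:
\[
\lambda(t)=\frac1\eta+\frac{\sqrt{\Delta_j}}{\rho+t_{j+1}-t}\quad(t\in I_j),\qquad
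\nu=\lambda\,dt+\sum_{0<t_k<\tau}\sqrt{a_k}\,\delta_{t_k}.
\]
The measure $\nu$ controls the variation of $B$ and $e$ at every time scale $h\ge\rho$.

\begin{Lem}\label{lem:variation}
Let $h\ge\rho$ and $\beta(t)=\max_{0\le r\le h}\big(|B(t+r)-B(t)|+|e(t+r)-e(t)|\big)$. If $0\le t'\le t''$ and $t''+2h<\tau$, then
\[
\int_{t'}^{t''}\beta\,dt\le Ch\big(\sqrt\eta+\nu((t',t''+2h])\big).
\]
\end{Lem}

\begin{proof}
We distinguish two kinds of times $t$.

\medskip
\noindent\textbf{Step 1.} Consider the times for which $[t,t+2h]$ lies in one stage $I_j$. On $I_j$, \eqref{eq:stage} and Lemma \ref{lem:ref} (3) give $|\dot P_k|\le C+C\sqrt{\Delta_j}/(t_{j+1}-t)$ for $|k-j|\le2$. Using Lemma \ref{lem:monotone} (1) and $\sum\chi_k'=0$, we obtain
\[
\dot e\ge-Ca_j-\frac{C\Delta_j^{3/2}}{t_{j+1}-t},\qquad|\dot B|\le C+\frac{C\sqrt{\Delta_j}}{t_{j+1}-t}+\frac{C|\dot e|}{\sqrt{\Delta_j}}.
\]
The oscillation of $e$ on $I_j$ is at most $2\Delta_j$, and $|\dot e|=\dot e+2(\dot e)^-$. Hence, for every interval $I\subset[t_j,t_{j+1}-h]$,
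\[
\int_I(|\dot B|+|\dot e|)\,dt\le C\sqrt{\Delta_j}+C\int_I\lambda\,dt.
\]
Now use $\beta(t)\le\int_t^{t+h}(|\dot B|+|\dot e|)$ and Fubini's theorem, and sum over the stages which meet $[t',t'']$. For the first of them $\sqrt{\Delta_j}\le C\sqrt\eta$. Each later one has $t_j\in(t',t'']$ and $\sqrt{\Delta_j}\le\nu(\{t_j\})$. So these times contribute at most the stated amount.

\medskip
\noindent\textbf{Step 2.} For any other $t$, let $k$ be the largest index with $t_k\in(t,t+2h]$. Then $E\le2a_k$ on $[t,t+2h]$. Apply Lemma \ref{lem:ref} on this interval with $\Delta=a_k$ and $b=4a_k$. On $[t,t+h]$, the corresponding reference satisfies
\[
T\ge h/C,\qquad|P-p|\le C\sqrt{a_k},\qquad|\dot P|\le C+C\sqrt{a_k}/h.
\]
So $p$ oscillates by at most $C(\sqrt{a_k}+h)$ on $[t,t+h]$. By \eqref{eq:size}, $\beta(t)\le C(\sqrt{a_k}+h)$. A given $k$ arises from a set of times of length at most $2h$. These times therefore contribute at most $Ch\,\nu((t',t''+2h])$.
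\end{proof}

\subsection{Comparison of two orbits}

Let $x_1,x_2$ be regular orbits of the flows of two triples, lying in one chart, and put $\zeta=x_1-x_2$. Objects taken along $x_i$ carry the index $i$; in particular, $\phi_i$ and $p_i$ now denote $\phi$ and $p$ for the $i$-th triple. Let $\rho\ge\sigma$ and $\nu=\nu_1+\nu_2$.

\begin{Lem}\label{lem:two orbits}
There are $K>1$ and $\kappa>0$, independent of $\eta$, with the following property. If
\[
h\ge\rho,\qquad t''+2h<\tau,\qquad|\zeta(t')|\le h/K^2,\qquad\nu((t',t''+2h])\le\kappa,
\]
then $|\zeta|\le h/K$ on $[t',t'']$.
\end{Lem}

\begin{proof}
Put
\[
\mu(t)=\sum_{i=1,2}\Big(\beta_i(t)+h\lambda_i(t)+\int_t^{t+h}\lambda_i\,dr\Big).
\]
Then $\mu\ge h$, and $\int_{t'}^{t''}\mu\,dt\le Ch(\sqrt\eta+\kappa)$ by Lemma \ref{lem:variation}. If Lemma \ref{lem:two points} is applied at $y=x_i(t)$ with $z\le Ch$, then \eqref{eq:stage} gives $\Gamma\le Ch\lambda_i(t)$.

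\medskip
\noindent\textbf{Step 1.} Fix $t$ with $|\zeta(t)|\le h$, and let $D=-(p_1-p_2)\cdot\zeta$. We claim that
\begin{equation}\label{eq:gain}
D\ge-Ch^2,\qquad|e_1-e_2|+|p_1-p_2|^2\le C\,\frac{D^+}{h}+C\mu.
\end{equation}
By symmetry we may assume $e_2(t)\ge e_1(t)$. Define
\[
D_{ik}=\phi_i(x_i)+p_i\cdot(x_k-x_i)-\phi_k(x_k).
\]
By semiconcavity and \eqref{eq:close}, $D_{ik}\ge-Ch^2$. Also $D_{11}=0$ and $D_{12}+D_{21}=D$. This gives the first inequality, as well as $D_{21}\le D+Ch^2$.

For the same reasons, for $i=1,2$,
\[
\phi_1(x_1(t+h))\le\phi_i(x_i(t))+p_i(t)\cdot(x_1(t+h)-x_i(t))+Ch^2.
\]
This can be rewritten as
\[
\frac1h\int_0^h(p_1(t+r)-p_i(t))\cdot\dot x_1(t+r)\,dr\le\frac{D_{i1}}h+Ch.
\]
Bound the integrand from below by Lemma \ref{lem:two points} (1), with $y=x_1(t+r)$ and $y'=x_i(t)$. As $|e_1(t+r)-e_1(t)|\le\beta_1(t)$, we get
\[
\frac{e_i(t)-e_1(t)}2+\frac1{Ch}\int_0^h|p_1(t+r)-p_i(t)|^2\,dr\le\frac{D_{i1}}h+C\mu(t).
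\]
Adding the cases $i=1$ and $i=2$ and using the triangle inequality proves \eqref{eq:gain}.

\medskip
\noindent\textbf{Step 2.} Let $\tilde B(t)=h^{-1}\int_t^{t+h}B_1\,dr$. Then $|\tilde B-B_1|\le\beta_1$ and $|\frac d{dt}\tilde B|\le\beta_1/h$. As long as $|\zeta|\le h$, Lemma \ref{lem:two points} (2) and \eqref{eq:gain} give
\[
|\dot\zeta-\tilde B(p_1-p_2)|\le C\,\frac{D^+}h+C\mu.
\]
So $N=\tilde B^{-1}\zeta\cdot\zeta$ satisfies
\[
\dot N\le-2D+C\,\frac{|\zeta|}h\,D^++Ch\mu.
\]
Take $K$ so large that the second term is at most $2D^+$ when $|\zeta|\le h/K$. Since $D^-\le Ch^2\le Ch\mu$, we then have $\dot N\le Ch\mu$. Thus, until $|\zeta|$ first reaches $h/K$,
\[
|\zeta(t)|^2\le C_2\,h^2\big(K^{-4}+\sqrt\eta+\kappa\big),
\]
with $C_2$ independent of $K$. Increase $K$ so that $K^2\ge4C_2$, and then take $\kappa$ and $\sqrt\eta$ below $(4C_2K^2)^{-1}$. The right side is now smaller than $h^2/K^2$, so the value $h/K$ is never reached.
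\end{proof}

\begin{Pro}\label{pro:holder}
There are $\Lambda>0$ and $\alpha\in(0,1)$, depending on $\eta$ but not on the triples, such that
\[
d(X_t(x),X'_t(x'))\le\Lambda\big(d(x,x')+\sigma\big)^\alpha,\qquad x,x'\in\Omega_0,\ 0\le t\le\tau.
\]
\end{Pro}

\begin{proof}
By continuity it suffices to consider regular orbits. We may assume that they start so close that they lie in one chart.

\medskip
\noindent\textbf{Step 1.} Fix a starting time $t^0$ and take $\rho=|\zeta(t^0)|+\sigma$. Define successively
\[
t^{i+1}=\inf\{t>t^i:\nu((t^i,t])>\kappa\},
\]
and stop with $t^{i+1}=\tau$ if this set is empty. Each interval $(t^i,t^{i+1}]$ but the last has $\nu$-measure at least $\kappa$.

Suppose $|\zeta(t^i)|\le Z$ with $Z\ge\rho$, and put $h=K^2Z$. Let $t\in[t^i,t^{i+1}]$. If $t-t^i\le3h$, then $|\zeta(t)|\le Z+Ch$ because the speeds are bounded. Otherwise Lemma \ref{lem:two orbits} applies on $[t^i,t-3h]$, and $|\zeta(t)|\le h/K+Ch$. In both cases $|\zeta(t)|\le C_3Z$, where $C_3>1$ is independent of $\eta$. By induction,
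\begin{equation}\label{eq:growth}
|\zeta(t)|\le C_3^{\,1+\nu((t^0,t])/\kappa}\rho,\qquad t^0\le t<\tau.
\end{equation}

\medskip
\noindent\textbf{Step 2.} Give the stage $I_j$ the weight $\sqrt{\Delta_j}$. Each weight is at most $C\sqrt\eta$. The total weight of an orbit is at most $C/\sqrt\eta$, being part of a geometric series. Let $\kappa'=\kappa/(4\log C_3)$. For small $\eta$, we can group the stages of each orbit into at most $C/\sqrt\eta$ consecutive blocks of weight at most $\kappa'$. The common refinement of the two partitions into blocks consists of $n\le C/\sqrt\eta$ intervals.

Let $[t^0,t^*)$ be one of them, and define $\rho$ and $\nu$ as in Step 1. The atoms of $\nu$ have total mass at most $C/\eta$, and $\int_{I_j}(\rho+t_{j+1}-t)^{-1}dt\le\log(1+1/\rho)$. Therefore
\[
\nu((t^0,t^*))\le C/\eta+2\kappa'\log(1+1/\rho).
\]
By \eqref{eq:growth}, $|\zeta|+\sigma\le\Lambda_1\sqrt\rho$ on $[t^0,t^*]$, with $\Lambda_1$ depending on $\eta$. Applying this on each of the $n$ intervals proves the proposition, with $\alpha=2^{-C/\sqrt\eta}$.
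\end{proof}

\subsection{Proof of the theorems}

We now write $X^\eps$ for the flow of $(H,u,\eps)$. By Proposition \ref{pro:holder}, the limit
\[
\Phi_t(x)=\lim_{\eps\to0}X_t^\eps(x)
\]
exists uniformly on $[0,\tau]\times\Omega_0$, and its orbits are $C$-Lipschitz. The next proposition is the local form of our result.

\begin{Pro}\label{pro:local}
Let $x,x'\in\Omega_0$ and $t\in[0,\tau]$.
\begin{enumerate}[\rm (1)]
\item $\Phi_{t}(x)=\Phi_{t-s}(\Phi_s(x))$ if $0\le s\le t$ and $\Phi_s(x)\in\Omega_0$.
\item $d(\Phi_t(x),\Phi'_t(x'))\le\Lambda(d(x,x')+\|u-u'\|_\infty+\|H-H'\|)^{\alpha/2}$.
\item If $t<\tau$ and $y=\Phi_t(x)$, then
\[
\limsup_{h\to0^+}\Big|\frac{\Phi_{t+h}(x)-y}h-v^\#(y)\Big|\le C\eta E^\#(y).
\]
\item $E^\#(\Phi_t(x))\ge\frac12E^\#(x)$. If $x\in\Cut(u)$ and $t>0$, then $\Phi_t(x)\in\Sigma(u)$.
\item If $\gamma:[0,t]\to\Omega$ is calibrated and $\gamma(0)=x$, then $\Phi_s(x)=\gamma(s)$ for $s\le t$.
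\end{enumerate}
\end{Pro}

\begin{proof}
Items (1) and (2) follow from Proposition \ref{pro:holder}, after increasing $\Lambda$. For the remaining items, note that Proposition \ref{pro:reg} (1) and upper semicontinuity imply
\begin{equation}\label{eq:usc}
\operatorname{dist}(Du_\eps(y'),D^+u(y))\to0\qquad\text{as }(\eps,y')\to(0,y).
\end{equation}

To prove (3), let $\gamma_\eps(s)=X_s^\eps(x)$ and $q_\eps=Du_\eps(\gamma_\eps)$. Write $o(1)$ for quantities that tend to zero, uniformly on $[t,t+h]$, when first $\eps\to0$ and then $h\to0$. By \eqref{eq:usc} and \eqref{eq:size},
\[
|\dot\gamma_\eps-H_p(y,q_\eps)|\le\delta+o(1),\qquad\text{where }\delta=C\eta E^\#(y).
\]
With $p^\#=p^\#(y)$, uniform convexity and \eqref{eq:minimal} give
\[
(q_\eps-p^\#)\cdot\dot\gamma_\eps\ge C^{-1}|q_\eps-p^\#|^2-\delta|q_\eps-p^\#|-o(1).
\]
The integral of the left side over $[t,t+h]$ converges to
\[
u(\Phi_{t+h}(x))-u(y)-p^\#\cdot(\Phi_{t+h}(x)-y)\le Ch^2.
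\]
So the mean of $|q_\eps-p^\#|^2$ is at most $C\delta^2+o(1)$. The mean of $\dot\gamma_\eps$ is therefore within $C\delta+o(1)$ of $v^\#(y)$, which proves (3).

The inequality in (4) follows from \eqref{eq:usc}, \eqref{eq:persist} and \eqref{eq:liminf}. Suppose that $\Phi_t(x)\notin\Sigma(u)$ for some $t>0$. By this inequality and (1), $E^\#(\Phi_s(x))=0$ for all small $s$. By (3), the orbit solves $\dot\gamma=H_p(\gamma,Du(\gamma))$ almost everywhere on a short initial interval. There $\frac d{ds}u(\gamma)=L(\gamma,\dot\gamma)$, so it is calibrated and $x\notin\Cut(u)$.

For (5), fix $r\in(0,t)$, let $s\le t-r$ and put $y=\gamma(s)$. We have $u_r\le u$, and $u_r(y)=u(y)$ with optimal curve $\gamma(s+\cdot)$. Hence $u$ is differentiable at $y$, $\dot\gamma(s)=H_p(y,Du(y))$, and
\[
-Cr^{-1}|y'-y|^2\le u(y')-u(y)-Du(y)\cdot(y'-y)\le C|y'-y|^2.
\]
For $q\in D^+u(y')$, apply the semiconcavity inequality at $y'$ to the points at distance $|y'-y|$ from $y'$. This gives $|q-Du(y)|\le C|y'-y|/r$, and so
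\[
|v^\#(y')-\dot\gamma(s)|+E^\#(y')\le C|y'-\gamma(s)|/r.
\]
By (3) and Gronwall's inequality, $\Phi_s(x)=\gamma(s)$ on $[0,t-r]$. Finally let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega_0=M$, and run the construction with a parameter so small that the factor $C\eta$ in Proposition \ref{pro:local} (3) is below the prescribed $\eta$. By item (1) of that proposition, $\Phi$ extends to a semiflow on $[0,\infty)\times M$. All assertions follow by applying the other items on successive time intervals of length $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evol}]
Choose open intervals with $[t_0,t_1+1]\subset I_0\Subset I\Subset(0,\infty)$. Regard $I$ as part of a long circle $\mathbb S$, and choose a smooth $\vartheta:\mathbb S\to(0,\infty)$ with $\vartheta(t)=t$ on $I$. The function $\hat u(t,x)=w(\vartheta(t),x)$ is semiconcave on $\mathbb S\times M$. For $\varrho>\operatorname{Lip}(\hat u)$ put
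\[
\hat H(t,x,q_0,q)=\exp\big(q_0+H(\vartheta(t),x,q)\big)-1+\big(q_0^2+|q|^2-\varrho^2\big)_+^4.
\]
The pair $(\hat H,\hat u)$ satisfies (H1) and (H2) with $\Omega=I\times M$. Its calibrated curves in $\Omega$ are the graphs of the minimizing characteristics of $w$. Its strict velocity is $\exp(-E^\#)(1,v^\#)$, and its energy defect is $1-\exp(-E^\#)\le E^\#$.

Apply Proposition \ref{pro:local} with $\Omega_0=I_0\times M$ and a small parameter. By item (3), the coordinate $t$ increases along the orbits at a rate between $1/C$ and $C$. An orbit starting in $[t_0,t_1]\times M$ therefore passes $\{t=t_1\}$ after a bounded number of steps of length $\tau$, before it leaves $\Omega_0$. Define $(t,\Psi_{s,t}(x))$ to be the point at which the orbit of $(s,x)$ meets $\{t\}\times M$. By the lower bound on the rate, the meeting time is a Lipschitz function of $t$ and of the orbit, for the uniform distance. So $\Psi$ is H\"older continuous. Its other properties follow from Proposition \ref{pro:local}.
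\end{proof}

\begin{Rem}
In the setting of Theorem \ref{thm:main}, the maps $\mu\mapsto(\Phi_t)_\#\mu$ form a semigroup on probability measures. By item (1) and Jensen's inequality, they are H\"older continuous for the Wasserstein distance $W_1$. By item (3), mass that has reached the cut locus stays on the singular set. This gives a stable counterpart of the mass transport in \cite{CCHW}.
\end{Rem}

\begin{Rem}
Every uniform limit of orbits as $\eta\to0$ solves \eqref{eq:SC} almost everywhere, by the stability argument of \cite{CCHW}. Indeed, \eqref{eq:minimal} and item (4) of Theorem \ref{thm:main} give $\frac d{dt}u(\gamma)\ge L(\gamma,\dot\gamma)-E^\#(\gamma)-C\eta$ along orbits. The integrated inequality passes to the limit by semicontinuity. It then forces equality in $\frac d{dt}u(\gamma)\le p^\#\cdot\dot\gamma\le L-E^\#$, which means $\dot\gamma=v^\#$.
\end{Rem}

\appendix

\section{Semiconcavity along characteristics}

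We prove Proposition \ref{pro:reg}, working in a compact neighborhood of $\overline{\Omega_1}$ in $\Omega$. Let $(\gamma,\bp)$ be an orbit on a short interval $[t_1,t_2]$, and let $\gamma+\psi$ be a curve of bounded speed. Put
\[
Q(\psi)=\A(\gamma+\psi)-\A(\gamma)-\bp(t_2)\cdot\psi(t_2)+\bp(t_1)\cdot\psi(t_1).
\]
By Taylor's formula for $L$ and the Euler-Lagrange equation, $Q(\psi)$ lies between $\int(C^{-1}|\dot\psi|^2-C|\psi|^2)$ and $C\int(|\dot\psi|^2+|\psi|^2)$. Since the interval is short, it follows that
\begin{equation}\label{eq:action}
\frac{|\psi(t_2)-\psi(t_1)|^2}{C(t_2-t_1)}-C|\psi(t_1)|^2\le Q(\psi)\le C\int_{t_1}^{t_2}(|\dot\psi|^2+|\psi|^2)\,dt.
\end{equation}

By Tonelli's theorem, optimal curves for $u_r(x)$ exist and are projections of orbits. Varying the final point and using the upper bound in \eqref{eq:action} shows that $\bp(r)\in D^+u(\gamma(r))$. By conservation of energy, these curves have bounded speed and $H\le0$ along them.

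\begin{Lem}\label{lem:K}
Let either $r=0$ and $q\in D^+u(x)$, or let $r>0$ be small and $q$ be the initial momentum of an optimal curve for $u_r(x)$. Let $(\gamma,\bp)$ be the orbit starting at $(x,q)$. Then, for $s\ge0$ and $|a|$ below a fixed constant,
\begin{equation}\label{eq:K}
u_r(\gamma(s)+a)\le u_r(x)+\int_0^s\bp\cdot\dot\gamma\,dt+\bp(s)\cdot a+C\big(|a|^2-s^2H(x,q)\big).
\end{equation}
\end{Lem}

\begin{proof}
We use throughout that $\bp\cdot\dot\gamma=L(\gamma,\dot\gamma)+H(x,q)$.

\medskip
\noindent\textbf{Step 1.} Let $r=0$ and $q\in D^*u(x)$. Then $H(x,q)=0$, and $\gamma$ is calibrated on $[-s_0,0]$ for a fixed $s_0>0$. Apply Proposition \ref{pro:basic} (2) to $\gamma+\psi$ on $[-s_0,s]$, where $\psi$ is affine from $0$ to $a$. The upper bound in \eqref{eq:action} gives \eqref{eq:K}.

\medskip
\noindent\textbf{Step 2.} Let $r=0$ and $q=\sum\lambda_iq_i$ with $q_i\in D^*u(x)$. Fix $y=\gamma(s)+a$. For the orbit $(\gamma^k,\bp^k)$ starting at $(x,k)$, put
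\[
F(k)=\int_0^s\bp^k\cdot\dot\gamma^k\,dt+\bp^k(s)\cdot(y-\gamma^k(s)).
\]
The first variation formula gives
\[
DF(k)=(\partial_k\bp^k(s))^{\top}(y-\gamma^k(s))+sH_p(x,k).
\]
Since $H\in C^3$, we have
\begin{equation}\label{eq:flow}
\partial_k\bp^k(s)=I+O(s),\quad\partial_k^2\bp^k(s)=O(s),\quad\partial_k\gamma^k(s)=sH_{pp}(x,k)+O(s^2).
\end{equation}
The terms $sH_{pp}$ cancel in $D^2F$, and we find $|D^2F|\le C(s|a|+s^2)$. Also $|y-\gamma^{q_i}(s)|\le|a|+Cs|q_i-q|$. Averaging Step 1 over $i$ yields
\[
u(y)\le u(x)+F(q)+C|a|^2+C(s|a|+s^2)\sum\lambda_i|q_i-q|^2.
\]
By \eqref{eq:variance}, this implies \eqref{eq:K}.

\medskip
\noindent\textbf{Step 3.} Let $r>0$. Write an optimal curve for $u_r(\gamma(s)+a)$ as $\gamma+\psi$ on $[s,s+r]$, with $\psi(s)=a$ and $\psi(s+r)=a'$. Step 2 at the point $\gamma(r)$ and the lower bound in \eqref{eq:action} give
\begin{align*}
u(\gamma(r+s)+a')&\le u(\gamma(r))+\A(\gamma|_{[r,r+s]})+sH(x,q)+\bp(r+s)\cdot a'+C\big(|a'|^2-s^2H(x,q)\big),\\
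\A(\gamma+\psi)&\ge\A(\gamma|_{[s,s+r]})+\bp(r+s)\cdot a'-\bp(s)\cdot a+\frac{|a'-a|^2}{Cr}-C|a|^2.
\end{align*}
Subtract, and use $u_r(x)=u(\gamma(r))-\A(\gamma|_{[0,r]})$. For small $r$ we have $C|a'|^2\le|a'-a|^2/(Cr)+2C|a|^2$, and \eqref{eq:K} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:reg}]
Let $q$ be the initial momentum of an optimal curve for $u_r(x)$. Use \eqref{eq:K} with $s=0$, and use \eqref{eq:action} with $\psi$ affine from $a$ to $0$. For $|a|\le r$ this gives
\[
-Cr^{-1}|a|^2\le u_r(x+a)-u_r(x)-q\cdot a\le C|a|^2.
\]
So $q=Du_r(x)$, the optimal curve is unique, and the bounds on $D^2u_r$ hold. The restriction of the optimal curve to $[t,r]$ is again optimal. Hence $\bp(t)=Du_{r-t}(\gamma(t))$ and
\begin{equation}\label{eq:dpp}
u_r(x)=u_{r-t}(\gamma(t))-\A(\gamma|_{[0,t]}).
\end{equation}
It follows that $u_r(x)$ and $Du_r(x)$ are continuous in $(r,x)$. Letting $t\to0$ in \eqref{eq:dpp} shows that the left derivative of $u_r(x)$ in $r$ is the continuous function $H(x,Du_r(x))$. This proves (1).

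For (2), let $\gamma$ and $\tilde\gamma$ start at $x$ with momenta $q$ and $Du_r(x)$, and put $a=\tilde\gamma(s)-\gamma(s)$. By \eqref{eq:flow}, $|a|\ge s|Du_r(x)-q|/C$. In \eqref{eq:dpp} for $\tilde\gamma$ with $t=s$, estimate the first term by \eqref{eq:K} and the second by \eqref{eq:action}. The result is
\[
u_r(x)\le u_{r-s}(x)+sH(x,q)+C\big(|a|^2-s^2H(x,q)\big)-\frac{|a|^2}{Cs},
\]
which implies (2) for small $r_0$.

For (3), choose $a$ in \eqref{eq:K} so that $\gamma(s)+a=x+s\xi$. Then $a=s(\xi-v)+O(s^2)$, and
\[
\int_0^s\bp\cdot\dot\gamma\,dt+\bp(s)\cdot a=s\,q\cdot\xi-\frac{s^2}2H_x(x,q)\cdot(2\xi-v)+o(s^2).
\]
Comparing the terms of order $s^2$ in \eqref{eq:K} gives (3).

For (4), let $\gamma$ be optimal for $u_r(x)$. By (1) for the second pair and Fenchel's inequality,
\[
\frac d{dt}u'_{r-t}(\gamma(t))=Du'_{r-t}\cdot\dot\gamma-H'(\gamma,Du'_{r-t})\le L(\gamma,\dot\gamma)+\|H-H'\|.
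\]
Integrating, we get $u_r(x)\le u'_r(x)+\|u-u'\|_\infty+r\|H-H'\|$. Exchanging the two pairs completes the proof.
\end{proof}

\end{document}
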